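\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Wb}{\overline W}
\newcommand{\Wh}{\widehat W}
\newcommand{\kl}{\underline k}
\newcommand{\Ql}{\underline Q}
\newcommand{\Qh}{\overline Q}
\allowdisplaybreaks

\begin{document}

\title{\bf Stable and Unavoidable Discrimination in Ratings-Guided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We follow the ratings-guided market of Che, Kim and Zhong outside its steady states, allowing any number of groups of any sizes. We find exactly the parameters at which a discriminatory steady state is asymptotically stable under the market's own law of motion, with no assumption on the number of non-discriminatory steady states. On an explicit range of parameters, discrimination fails to die out from almost every initial state. If the feedback is not too strong, or the minorities are small, every equilibrium path converges, and on that range almost every path converges to discrimination.
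\end{abstract}

\section{Introduction}

A rating is only as fresh as the trades behind it. If buyers rarely deal with the well-rated members of some group, those members' ratings grow stale, and buyers then have a reason to keep away. A rating algorithm that ignores identity can in this way support unequal treatment of identical groups. How much this matters depends on whether the market returns to unequal treatment after a shock, and on whether it drifts there unaided.

This mechanism is due to \citet{CKZ}, henceforth CKZ. Their Theorem 1 concerns two groups of equal size. It shows that if the matching elasticity $k$ exceeds a threshold $\kl$, a discriminatory steady state exists when the mass $Q$ of buyers lies in an interval $(\Ql,\Qh)$, and only when it lies in the closure. Their Theorem 3 extends this to two unequal groups. Their Theorem 2 shows, for equal groups, that some discriminatory steady state is stable. That result assumes that the non-discriminatory steady state is unique for every $Q$, which fails whenever $k$ is close to one (Proposition~\ref{p:two} below). Its notion of stability is also static. Buyers are moved between groups, and payoffs are compared as though each group's ratings had already settled.

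We let the ratings evolve. The flows that define a steady state in CKZ define a differential equation away from it, with two state variables per group. We study this equation for any number of groups of any sizes and obtain three results.

First, an asymptotically stable discriminatory steady state exists \emph{if and only if} $k>\kl$ and $\Ql<Q<\Qh$ (Theorem~\ref{t:main} and Proposition~\ref{p:fair}). The bounds depend on the population only through the size of its smallest group. Except with two equal groups, discriminatory steady states exist exactly on the closed interval $[\Ql,\Qh]$. With two equal groups, the open and the closed interval both occur.

Second, discrimination can be unavoidable. On an explicit range of $Q$, it fails to die out from almost every initial state. Outside the closure of that range, it dies out from an open set of initial states (Theorem~\ref{t:unavoid}). If $k\le\kl$, it dies out from every initial state.

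Third, every equilibrium path converges if $k$ is below a second threshold $\hat k>\kl$, and also, for any $k$, if one group is large enough (Theorem~\ref{t:conv}). In the baseline model of CKZ with $k$ slightly above $\kl$, the conclusion is stark: whenever a discriminatory steady state exists, almost every path converges to one. We do not prove convergence for all parameters; Section~\ref{s:open} says what is left.

The main tool is a potential whose critical points are the steady states. The law of motion is not the gradient flow of this potential, and since ratings respond with a lag, a maximum could in principle be destabilized by oscillations. Two inequalities implied by Cobb--Douglas matching rule this out and turn the potential into a local Lyapunov function. A constrained maximization then locates a local maximum at which groups are treated differently.

Self-fulfilling discrimination goes back to \citet{Arrow} and \citet{CL}, and was brought into search markets by \citet{MSS}. \citet{KL} study transition paths when discrimination works through skill investment. \citet{GN} show that symmetric steady states can be unstable in a search model with occupational choice. Our closest predecessor is CKZ, from whom we take the model, the threshold $\kl$, the three branches of steady states, and the form of the bounds $\Ql,\Qh$ for two groups.

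Some ideas come from other fields. The potential resembles the energy of a chain of bistable springs, where a stable configuration has at most one element on the middle branch \citep{PT}. \citet{PP} study gradient flows with a similar nonlinearity, in which continua of rest points can obstruct convergence. The second of our two inequalities is a linear form of the counterclockwise property of \citet{Angeli}. The global arguments borrow from monotone systems \citep{Hirsch} and from chain recurrence \citep{Benaim}.

\section{Model}

The primitives are those of CKZ, with a general population of groups.

\paragraph{Players.} A unit mass of sellers is divided into groups $\ell=1,\dots,n$ of masses $\pi_\ell>0$. A seller's type is $H$ or $L$ and switches at rate $\delta>0$. Her rating is $G$ or $B$. A mass $Q>0$ of buyers observe ratings and groups, and each buyer chooses a submarket $(j,\ell)$, $j\in\{G,B\}$, at every instant.

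\paragraph{Matching.} In a submarket with $\lambda$ buyers per seller, sellers match at rate $\lambda^k$ and buyers at rate $\lambda^{k-1}$, where $k\in(0,1)$.

\paragraph{Trade.} A match with a seller of type $i$ gives the buyer $u_i-p$, where $u_H>u_L$. We assume $(u_H+u_L)/2>p$, since otherwise no steady state has trade (CKZ, Proposition 1).

\paragraph{Ratings.} After a trade, a wrong rating is corrected with probability $\alpha\in(0,1]$, and a correct rating is kept. Let $P^\ell_{ij}$ be the \emph{share} of group $\ell$ with type $i$ and rating $j$. Half of each group has type $H$, a property that type switching preserves. Omitting the group index,
\begin{equation}\label{e:flow}
\dot P_{LG}=\delta(P_{HG}-P_{LG})-\alpha\lambda_G^kP_{LG},\qquad
\dot P_{HB}=\delta(P_{LB}-P_{HB})-\alpha\lambda_B^kP_{HB}.
\end{equation}

\paragraph{Beliefs and Search.} Buyers hold the correct beliefs $\mu^\ell_j=P^\ell_{Hj}/(P^\ell_{Hj}+P^\ell_{Lj})$. Being infinitesimal, they maximize the flow payoff $(\lambda^\ell_j)^{k-1}(\mu^\ell_ju_H+(1-\mu^\ell_j)u_L-p)$.

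\paragraph{Solution Concept.} A \emph{state} is a list of positive shares, with half of each group of type $H$, in which ratings are informative: $\mu^\ell_G>1/2>\mu^\ell_B$. An equilibrium \emph{path} is a solution of \eqref{e:flow} along which the $Q$ buyers search optimally at every instant. A \emph{steady state} is a constant path; these are the equilibria of CKZ. It is \emph{discriminatory} if queue lengths differ across groups. It is \emph{stable} if it is locally asymptotically stable, so that paths starting nearby stay nearby and converge to it.

The theorems concern $n\ge2$. The auxiliary results also apply to $n=1$, which describes paths on which all groups share the same state.

\section{Equilibrium Characterization}

\subsection{Beliefs and the law of motion}

Put
\[
r=\frac{u_H-u_L}{u_H+u_L-2p},\quad m=\frac{k}{1-k},\quad \beta=\frac\alpha\delta,\quad
F(s)=(1+rs)_+^m,\quad f(s)=(1+rs)_+^{m+1}.
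\]
We describe a group by $a=2\mu_G-1$ and $b=1-2\mu_B$, so the state space is $((0,1)^2)^n$. The group's share of good ratings, $P$, and the difference $\omega=P_{HG}-P_{LG}=P_{LB}-P_{HB}$ satisfy
\[
P=\frac b{a+b},\qquad \omega=\frac{ab}{a+b},\qquad P_{LG}=\frac{P-\omega}2,\qquad P_{HB}=\frac{1-P-\omega}2 .
\]
A buyer's expected gain from a match is proportional to $1+ra$ at rating $G$ and to $1-rb$ at rating $B$. Exactly the submarkets with a positive gain attract buyers. Indifference and market clearing therefore give
\[
\lambda^\ell_G=\frac{Qf(a_\ell)}{\Wb},\qquad \lambda^\ell_B=\frac{Qf(-b_\ell)}{\Wb},
\]
where
\[
W(a,b)=\frac{bf(a)+af(-b)}{a+b},\qquad \Wb=\sum_\ell\pi_\ell W(a_\ell,b_\ell).
\]
Since $f$ is convex and nondecreasing, $1\le W\le f(1)$. Define
\[
A(a)=\frac{1-a}aF(a),\qquad B(b)=\frac{1-b}bF(-b),\qquad z=\zeta(\Wb):=\frac2\beta\Big(\frac{\Wb}Q\Big)^k .
\]
The variable $z$ is an increasing transform of the buyers' payoff, and it is the only link between groups.

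We measure time by $d\tau=\alpha(Q/\Wb)^kdt$. The factor is bounded away from zero and infinity, so this affects neither stability nor limits. For variables along a path, a prime denotes $d/d\tau$. Then \eqref{e:flow} reads $P_{LG}'=\omega(z-A)/2$ and $P_{HB}'=\omega(z-B)/2$, or
\begin{equation}\label{e:wP}
\omega'=\omega\Big(\frac{A+B}2-z\Big),\qquad P'=\frac\omega2(B-A).
\end{equation}
As $a=\omega/P$ and $b=\omega/(1-P)$, this is equivalent to
\begin{equation}\label{e:ab}
(\ln a)'=\frac{1+a}2A+\frac{1-a}2B-z,\qquad (\ln b)'=\frac{1-b}2A+\frac{1+b}2B-z.
\end{equation}
The vector field is continuous, so a path starts from every state. For $k>1/2$ it is $C^1$, and the path is unique.

\begin{lem}\label{l:bound}
Every path is defined for all $\tau\ge0$ and eventually stays in a compact subset of the state space. This set can be chosen independently of the path and the masses, and locally uniformly in $(k,Q)$.
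\end{lem}
\begin{proof}
Write $\omega'=J-z\omega$, where $J=F(a)P_{LG}+F(-b)P_{HB}\le F(1)/2$. We claim that
\begin{equation}\label{e:J}
J\ge2^{-m-3}\quad\text{whenever}\quad\omega\le\min\{1/8,1/(4r)\}.
\end{equation}
This is clear if $P_{LG}\ge1/8$. Otherwise $P_{HB}=1/2-\omega-P_{LG}\ge1/4$, so $b\le2\omega$ and $F(-b)\ge2^{-m}$.

Since $z\le\zeta(f(1))$, \eqref{e:J} keeps $\omega$ away from zero and gives a uniform positive lower bound on $\liminf\omega$. The same follows for $P_{LG}$ and $P_{HB}$, as each satisfies $y'\ge\zeta(1)\omega/2-F(1)y$. Finally, $a,b\ge\omega$, $1-a\ge2P_{LG}$, and $1-b\ge2P_{HB}$.
\end{proof}

\subsection{Steady states}

By \eqref{e:wP}, a state is steady if and only if $A(a_\ell)=B(b_\ell)=z$ for all $\ell$. The function $B$ is a decreasing bijection from $(0,\min\{1,1/r\})$ onto $(0,\infty)$. Thus $\Gamma=\{(a,b):A(a)=B(b)\}$ is the graph of an analytic function $\hat b(a)$ on $(0,1)$. The relevant elasticities are
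\[
d_A=-\frac{aA'(a)}{A(a)}=\frac1{1-a}-\frac{mra}{1+ra},\qquad
d_B=-\frac{bB'(b)}{B(b)}=\frac1{1-b}+\frac{mrb}{1-rb}>1 .
\]
The next lemma is Lemma 1 of CKZ in our coordinates. Note that $A(0+)=\infty$ and $A(1-)=0$.

\begin{lem}\label{l:shape}
Let $\kl=\frac12\big(1+(1+r)^{-1/2}\big)$. If $k\le\kl$, then $A$ is strictly decreasing. If $k>\kl$, then $A$ has two nondegenerate critical points,
\[
a_\pm=\frac{m-1\pm\sqrt{(m-1)^2-4m/r}}{2m},
\]
with $A'>0$ between them and $A'<0$ outside. Moreover, $1/(mr)<a_-<1/2$.
\end{lem}
\begin{proof}
The sign of $d_A$ is that of $mra^2-(m-1)ra+1$, which is positive at $0$ and $1$. It takes negative values in $(0,1)$ exactly when $m>1$ and $(m-1)^2r>4m$, that is, when $k>\kl$. The roots have product $1/(mr)$ and sum less than one.
\end{proof}

The following inequalities drive the stability analysis. Let
\[
w=aW_a+bW_b,\quad \theta=\frac{aW_a}w,\quad \bar d=(1-\theta)d_A+\theta d_B,\quad T=\frac{1+a}2d_A+\frac{1+b}2d_B .
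\]

\begin{lem}\label{l:key}
We have $W_a,W_b>0$ on $(0,1)^2$. On $\Gamma$ we have $\bar d>0$, and, if $k\ge1/2$, also $T\bar d>d_Ad_B$.
\end{lem}
\begin{proof}
Let $S=(f(a)-f(-b))/(a+b)$. Then $aW_a=\omega(f'(a)-S)$ and $bW_b=\omega(S-f'(-b))$. Both are positive because $f$ is convex and not affine on $[-b,a]$. Next,
\[
1-\theta=\frac{S-f'(-b)}{f'(a)-f'(-b)}\le\frac S{f'(a)}\le\frac{f(a)}{af'(a)}=\frac{1+ra}{(m+1)ra}.
\]
Hence $\bar d>1-(1-\theta)\frac{mra}{1+ra}\ge\frac1{m+1}$.

If $k\ge1/2$, then $f'$ is convex, so $S\le(f'(a)+f'(-b))/2$ and $\theta\ge1/2$. There are three cases.
\begin{itemize}
\item If $d_A\le0$, expand $T\bar d$. The coefficients of $d_A^2$ and $d_B^2$ are positive, and that of $d_Ad_B\le0$ lies in $(0,1)$.
\item If $0<d_A\le d_B$, then $T>(d_A+d_B)/2$ and $\bar d\ge(d_A+d_B)/2$.
\item If $d_A>d_B$, then $\bar d>d_B$. Also $2(T-d_A)=(1+b)d_B-(1-a)d_A>0$, because $(1-a)d_A<1<d_B$.
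\end{itemize}
In each case $T\bar d>d_Ad_B$.
\end{proof}

Let $\Wh(a)=W(a,\hat b(a))$. Along $\Gamma$ we have $d\ln b/d\ln a=d_A/d_B$, so
\[
a\Wh'(a)=w\bar d/d_B>0.
\]
We identify a steady state with the vector $\mathbf a=(a_1,\dots,a_n)$. The conditions are that $A(a_\ell)$ be the same for all $\ell$ and that
\begin{equation}\label{e:clear}
Q=\sum_\ell\pi_\ell\Theta(a_\ell),\qquad\text{where}\quad \Theta(a)=\Wh(a)\Big(\frac2{\beta A(a)}\Big)^{1/k}.
\end{equation}
It is discriminatory exactly when the $a_\ell$ are not all equal. Non-discriminatory steady states are the roots of $\Theta(a)=Q$. There is at least one, and there are finitely many, because $\Theta$ is analytic with $\Theta(0+)=0$ and $\Theta(1-)=\infty$. Note that $\Theta'>0$ wherever $A'\le0$.

For $k>\kl$, put $z_\pm=A(a_\pm)$. For $z\in[z_-,z_+]$, the equation $A(a)=z$ has roots
\[
h_1(z)\le a_-\le h_2(z)\le a_+\le h_3(z).
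\]
We have $h_1=h_2$ only at $z_-$, and $h_2=h_3$ only at $z_+$. Write $\Theta_i(z)=\Theta(h_i(z))$. As $\Wh$ is strictly increasing, $\Theta_1\le\Theta_2\le\Theta_3$, with equality only where the roots coincide.

Since $a_-$ is a nondegenerate critical point and $\Theta'(a_-)>0$, any combination $\sum_iq_i\Theta_i$ is an analytic function of $\sqrt{z-z_-}$ near $z_-$. Likewise it is analytic in $\sqrt{z_+-z}$ near $z_+$. The linear terms of the two expansions are
\begin{equation}\label{e:sqrt}
c_-(q_2-q_1)\sqrt{z-z_-}\qquad\text{and}\qquad c_+(q_3-q_2)\sqrt{z_+-z},\qquad c_\pm>0 .
\end{equation}

\begin{lem}\label{l:finite}
There are finitely many steady states.
\end{lem}
\begin{proof}
Only discriminatory ones need attention, so let $k>\kl$. Fix an assignment of groups to the three branches, with total masses $q_1,q_2,q_3$. If $\sum_iq_i\Theta_i(z)=Q$ has infinitely many roots, it holds identically, by analyticity in the interior and at the two ends. Then \eqref{e:sqrt} forces $q_1=q_2=q_3$. With $b=B^{-1}(z)$ and $A(a)=z$, we have
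\begin{equation}\label{e:M}
W(a,b)=M(a,z):=\frac{zab}{a+b}\Big(\frac{1+ra}{1-a}+\frac{1-rb}{1-b}\Big).
\end{equation}
So it suffices to show that $\sum_iM(h_i(z),z)$ is not a positive multiple of $z^{1/k}$. We continue this sum analytically to all $z>z_-$ and show that it stays bounded as $z\to\infty$.

The root $h_1$ remains real, and its term is at most $f(1)$. The other two terms are symmetric in $h_2,h_3$, so their sum is analytic across $z_+$. Beyond $z_+$ these roots become a conjugate pair. The one in the upper half-plane, $h(z)$, solves
\[
\Lambda(h):=m\log(1+rh)+\log(1-h)-\log h=\ln z,
\]
with principal logarithms. As $\Lambda'$ vanishes only at $a_\pm$, this root can be continued until it approaches the real axis or infinity. Neither happens at a finite $z>z_+$:
\begin{itemize}
\item At $0$, $1$, $-1/r$ and $\infty$, we have $|\mathrm{Re}\,\Lambda|\to\infty$.
\item At other real points outside $(0,1)$, $\mathrm{Im}\,\Lambda$ tends to $-\pi$ or to $(m-1)\pi\neq0$.
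\item Near a noncritical point of $(0,1)$, $\Lambda$ is real only on the real axis. At $a_\pm$ it is at most $\ln z_+$.
\end{itemize}
As $z\to\infty$, $h(z)$ can accumulate only at $0$ or $\infty$. Near $0$ the function $e^{-\Lambda}$ is analytic, injective and real on the real axis, which excludes $0$. Thus $h(z)\to\infty$. Since $zb\le1$ and $b\to0$, \eqref{e:M} shows that $M(h(z),z)$ is bounded.
\end{proof}

\subsection{Stability}

Define the potential on $(0,1)^n$ by
\[
\Pi(\mathbf a)=\sum_\ell\pi_\ell\int_{1/2}^{a_\ell}A(s)\Wh'(s)\,ds-\int_1^{\sum_\ell\pi_\ell\Wh(a_\ell)}\zeta(s)\,ds .
\]
Then
\begin{equation}\label{e:grad}
\frac{\partial\Pi}{\partial a_\ell}=\pi_\ell\Wh'(a_\ell)\big(A(a_\ell)-z\big),
\quad\text{where $z$ solves}\quad Q=\Big(\frac2{\beta z}\Big)^{1/k}\sum_i\pi_i\Wh(a_i).
\end{equation}
The critical points of $\Pi$ are therefore the steady states. To extend $\Pi$ to states near $\Gamma^n$, associate with each group the numbers
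\[
\tilde a=\Wh^{-1}(W(a,b)),\qquad E=A(a)-B(b).
\]
On $\Gamma$, the Jacobian determinant of $(W,E)$ with respect to $(\ln a,\ln b)$ is $wA\bar d>0$. So $(\tilde a,E)$ are local coordinates.

\begin{lem}\label{l:lyap}
Let $k^*>1/2$, and let $x^*\in\Gamma^n$ at $k=k^*$. There are constants $\gamma_\ell>0$ and a compact neighborhood $N$ of $x^*$ with the following property. For all $k$ near $k^*$, all $Q$ and all positive masses,
\[
V=\Pi(\tilde a_1,\dots,\tilde a_n)-\frac12\sum_\ell\pi_\ell\gamma_\ell E_\ell^2
\]
satisfies $V'>0$ on $N$, except at steady states. In particular, any path that eventually stays in $N$ converges to a steady state.
\end{lem}
\begin{proof}
For one group, put
\[
\Delta=\frac{a+b}2,\qquad \kappa=\frac{1-b}2+\theta\Delta,\qquad y=B+\kappa E-z .
\]
Then \eqref{e:ab} becomes $(\ln a)'=y+(1-\theta)\Delta E$ and $(\ln b)'=y-\theta\Delta E$. Consequently $W'=wy$ and $E'=\xi y-\nu E$, where
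\[
\xi=d_BB-d_AA,\qquad \nu=\Delta\big((1-\theta)d_AA+\theta d_BB\big).
\]
The function $B+\kappa E-A(\tilde a)$ vanishes when $E=0$, so it equals $cE$ for a function $c$ that is smooth in $(a,b,k)$. Thus $A(\tilde a)-z=y-cE$, and \eqref{e:grad} gives
\begin{equation}\label{e:V}
V'=\sum_\ell\pi_\ell\Big[wy^2-(wc+\gamma\xi)yE+\gamma\nu E^2\Big]_\ell .
\end{equation}
Each bracket is positive definite in $(y,E)$ if $(c+g\xi)^2<4g\nu$, where $g=\gamma/w$. Such a $g>0$ exists whenever $\nu>0$ and $\nu>c\xi$. Indeed, take $g=|c/\xi|$ if $c\xi\ne0$, a small $g$ if $c=0$, and a large $g$ if $\xi=0$.

We check these two inequalities on $\Gamma$. There $\nu=A\Delta\bar d>0$ and $\xi=A(d_B-d_A)$. To find $c$, move in the direction $(d\ln a,d\ln b)=(\theta-1,\theta)$. This gives $d\tilde a=0$, $dE=A\bar d$ and $dB=-A\theta d_B$, so $c=\kappa-\theta d_B/\bar d$. Using $\theta(d_B-d_A)=\bar d-d_A$,
\[
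\frac{\nu-c\xi}A=\Delta\bar d-\kappa(d_B-d_A)+d_B-\frac{d_Ad_B}{\bar d}=T-\frac{d_Ad_B}{\bar d},
\]
which is positive by Lemma~\ref{l:key}.

So we can choose $\gamma_\ell$ to make the $\ell$th bracket positive definite at $x^*$. Its coefficients are continuous in $(a_\ell,b_\ell,k)$ and involve neither $Q$ nor the masses, so it stays positive definite nearby. Then $V'=0$ only if $y_\ell=E_\ell=0$ for all $\ell$, which defines a steady state. The last claim follows from LaSalle's invariance principle and Lemma~\ref{l:finite}.
\end{proof}

\begin{prop}\label{p:stable}
Let $k>1/2$. A steady state is stable if and only if it is a local maximum of $\Pi$.
\end{prop}
\begin{proof}
Let $x^*$ be a steady state; it is isolated by Lemma~\ref{l:finite}. If it is a local maximum of $\Pi$, it is therefore a strict one, and hence a strict local maximum of $V$. Lyapunov's theorem gives stability. Otherwise there are states arbitrarily close to $x^*$ with $V>V(x^*)$. If a path from such a state stayed in a small neighborhood of $x^*$, it would converge to $x^*$. This is impossible, as $V$ increases along it.
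\end{proof}

In the coordinates $\Wh(a_\ell)$, the last term of $\Pi$, including its sign, is concave. The $\ell$th term of the sum is strictly concave outside $[a_-,a_+]$ and strictly convex inside. So a steady state with no $a_\ell$ in $[a_-,a_+]$ is stable. We also record the following \emph{spreading} property.
\begin{itemize}
\item[(S)] Let $i\ne j$ and $a_-<a_i\le a_j<a_+$. Raising $a_j$ and lowering $a_i$ slightly, with $\sum_\ell\pi_\ell\Wh(a_\ell)$ fixed, strictly increases $\Pi$.
\end{itemize}
Hence a stable steady state has at most one group in $(a_-,a_+)$. In that range, extra attention makes a group more attractive. Two such groups can trade buyers without changing the market payoff, and nothing then stops them from moving apart.

\subsection{Non-discriminatory outcomes}

We next give conditions under which every initial difference disappears. Call a solution \emph{complete} if it is defined for all $\tau\in\mathbb R$ and stays in a compact subset of the state space.

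\begin{lem}\label{l:compare}
Let $(a_1,b_1)$ and $(a_2,b_2)$ be complete solutions of \eqref{e:ab} with inputs $z_1(\tau)$ and $z_2(\tau)$. Assume that either $z_1\equiv z_2$, or $z_i=\zeta(W(a_i,b_i))$ for $i=1,2$. Assume also that either $a_1\equiv a_2$, or both stay in a compact interval on which $A$ is strictly decreasing. Then the two solutions coincide.
\end{lem}
\begin{proof}
Suppose that $a_1>a_2$ and $b_1>b_2$ at some time. While this holds, $z_1\ge z_2$ and $A(a_1)<A(a_2)$. Since $B$ and $(1+b)B(b)$ are nonincreasing, \eqref{e:ab} gives constants $K,\epsilon>0$ with
\[
\Big(\ln\frac{a_1}{a_2}\Big)'\le K\ln\frac{a_1}{a_2},\qquad
\Big(\ln\frac{b_1}{b_2}\Big)'\le-\frac{b_1-b_2}2A(a_2)\le-\epsilon\ln\frac{b_1}{b_2}.
\]
Backward in time, both logarithms therefore remain positive, and the second grows without bound. This contradicts completeness. By symmetry, $(a_1-a_2)(b_1-b_2)\le0$ at all times.

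If the solutions differ at some time, we may thus assume that $D=\ln\frac{1-P_1}{1-P_2}$ is positive then. Whenever $D>0$, we have $a_1\ge a_2$ and $b_1\le b_2$, with one inequality strict. By \eqref{e:wP}, $2(\ln(1-P))'=bA(a)-(1-b)F(-b)$, so
\[
2D'\le b_1A(a_1)-b_2A(a_2)<0 .
\]
Backward in time $D$ increases. By compactness, the middle expression then stays bounded away from zero. So $D$ is unbounded, a contradiction.
\end{proof}

\begin{prop}\label{p:fair}
If $k\le\kl$, the only complete path is the non-discriminatory steady state. It is stable, and every path converges to it.

For each $k_1\in(\kl,1)$ there are $0<Q_0<Q_1$, independent of the masses, such that the same holds when $\kl<k\le k_1$ and $Q\notin[Q_0,Q_1]$.
\end{prop}
\begin{proof}
Let $k\le\kl$. Along a complete path, Lemma~\ref{l:compare} with a common input shows that all groups share one state. The same lemma with $z_i=\zeta(W(a_i,b_i))$ shows that this state equals any given non-discriminatory steady state.

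By Lemma~\ref{l:bound} and the Arzel\`a--Ascoli theorem, every limit point of a path lies on a complete path. This gives convergence. For stability, suppose that paths starting arbitrarily near the steady state leave a fixed small ball. Shift their first exit times to zero and pass to a limit, prolonging it backward by the constant path if the exit times are bounded. The result is a nonconstant complete path, which is impossible.

For the second claim, it suffices to show that all complete paths have every $a_\ell$ above $a_+$ when $Q$ is large, and below $a_-$ when $Q$ is small. Work on the closure of a complete path, which is compact and invariant, and fix a group.

Where $a$ is minimal, \eqref{e:ab} gives $A(a)\le2z\le2\zeta(f(1))$, which is below one for large $Q$. Since $A\ge A(a_-)>1$ on $(0,a_+]$, we get $a>a_+$.

Where $\omega$ is maximal, $z\omega=J$, so $\omega\le F(1)/(2\zeta(1))$ throughout. For small $Q$, \eqref{e:J} therefore applies. Where $P$ is minimal, $A=B$, so $J=2F(a)P_{LG}\le F(1)P$. Hence
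\[
a=\omega/P\le2^{m+2}F(1)^2/\zeta(1)
\]
throughout, and this is below $1/(mr)<a_-$ for small $Q$. All these bounds are uniform in $k\in(\kl,k_1]$.
\end{proof}

The proof does not use positivity of the masses. It applies equally when some $\pi_\ell$ are zero.

\subsection{Discriminatory steady states}

For $k>\kl$ and $q\in(0,1)$, let
\[
\Ql(q)=\min_{z\in[z_-,z_+]}\big[(1-q)\Theta_1(z)+q\Theta_2(z)\big],\qquad
\Qh(q)=\max_{z\in[z_-,z_+]}\big[q\Theta_2(z)+(1-q)\Theta_3(z)\big].
\]
The first is nondecreasing in $q$, the second is nonincreasing, and $0<\Ql(q)<\Qh(q)$. Put $\underline\pi=\min_\ell\pi_\ell$, $\Ql=\Ql(\underline\pi)$ and $\Qh=\Qh(\underline\pi)$.

\begin{thm}\label{t:main}
Let $k>\kl$, and let there be $n\ge2$ groups of arbitrary sizes.
\begin{enumerate}
\item[(i)] A stable discriminatory steady state exists if and only if $\Ql<Q<\Qh$.
\item[(ii)] No discriminatory steady state exists if $Q\notin[\Ql,\Qh]$.
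\item[(iii)] One exists at $Q=\Ql$ if and only if the minimum defining $\Ql$ is attained at some $z\ne z_-$. One exists at $Q=\Qh$ if and only if the maximum defining $\Qh$ is attained at some $z\ne z_+$. Both conditions hold whenever $\underline\pi<1/2$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Parts (ii) and (iii).} In a discriminatory steady state, $z\in[z_-,z_+]$, and a group $\ell$ with the highest $a_\ell$ has $a_\ell\ge h_2(z)$. By \eqref{e:clear},
\[
Q\ge(1-\pi_\ell)\Theta_1(z)+\pi_\ell\Theta_2(z)\ge(1-\underline\pi)\Theta_1(z)+\underline\pi\Theta_2(z)\ge\Ql .
\]
If $Q=\Ql$, then $z$ is a minimizer, group $\ell$ is at $h_2(z)$, and the others are at $h_1(z)$. So $z\neq z_-$. Conversely, given a minimizer $z\ne z_-$, place a smallest group at $h_2(z)$ and the others at $h_1(z)$. If $\underline\pi<1/2$, then \eqref{e:sqrt} shows that $z_-$ is not a minimizer. The argument for $\Qh$ is the same, using a group with the lowest $a_\ell$.

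\emph{Part (i), necessity.} A stable discriminatory steady state is a strict local maximum of $\Pi$. For all nearby $Q$, the potential has a local maximum close to it, which is again a discriminatory steady state. By (ii), $Q\in(\Ql,\Qh)$.

\emph{Part (i), sufficiency.} Let $\Ql<Q<\Qh$, and define
\[
I=\{\ell:\Ql(\pi_\ell)<Q\},\qquad I'=\{\ell:\Qh(\pi_\ell)>Q\}.
\]
Both sets are nonempty, and every group belongs to at least one. Each consists of all groups up to some size, so they are nested. Choose distinct $s,s'\in(a_-,a_+)$ such that, with $z_0=A(s)$ and $z_0'=A(s')$,
\begin{align}
(1-\pi_\ell)\Theta_1(z_0)+\pi_\ell\Theta_2(z_0)&<Q\quad\text{for all }\ell\in I,\label{e:lo}\\
\pi_\ell\Theta_2(z_0')+(1-\pi_\ell)\Theta_3(z_0')&>Q\quad\text{for all }\ell\in I'.\label{e:hi}
\end{align}
This is possible by continuity, since it suffices to satisfy each inequality for the largest group concerned.

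We maximize $\Pi$ over
\[
\mathcal R=\Big\{\mathbf a\in(0,1)^n:\ \max_{\ell\in I}a_\ell\ge s,\ \ \min_{\ell\in I'}a_\ell\le s'\Big\}.
\]
This set is nonempty, because $I$ and $I'$ have distinct representatives. The value of $z$ in \eqref{e:grad} is bounded away from zero and infinity. So for small $\epsilon$, truncating all coordinates to $[\epsilon,1-\epsilon]$ preserves $\mathcal R$ and does not lower $\Pi$. Hence a maximizer $\mathbf a$ exists. We show that neither constraint binds.

Suppose both bind, with $a_j=s$ for some $j\in I$ and $a_i=s'$ for some $i\in I'$. Then $i\neq j$, and nestedness gives $s'\le s$. The move in (S) stays in $\mathcal R$ and raises $\Pi$, a contradiction.

Suppose only the first binds, with $a_j=s$ and $j\in I$. Then $a_j$ can be raised, and each other coordinate can be moved both ways. By \eqref{e:grad}, $z\ge z_0$ and $A(a_i)=z$ for $i\ne j$. We claim that $a_i\le a_-$ for all $i\neq j$.
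\begin{itemize}
\item If $i\in I$, then $a_i\le s$, and (S) excludes $a_i\in(a_-,s]$.
\item If $i\notin I$ and $a_i>a_-$, then $z\in[z_0,z_+]$ and $a_i\ge h_2(z)$. Every coordinate is at least $h_1(z)$, and $a_j>h_1(z)$. The second equation in \eqref{e:grad} gives $Q>\Ql(\pi_i)$, contrary to $i\notin I$.
\end{itemize}
So $a_i\le h_1(z_0)$ for all $i\ne j$. With $z\geq z_0$, \eqref{e:grad} now gives $Q\le(1-\pi_j)\Theta_1(z_0)+\pi_j\Theta_2(z_0)$, contradicting \eqref{e:lo}.

Suppose only the second binds, with $a_j=s'$ and $j\in I'$. Now $z\le z_0'$ and $A(a_i)=z$ for $i\ne j$. If $i\in I'\setminus\{j\}$, then (S) gives $a_i\ge a_+$. If $i\notin I'$, then $a_i<a_+$ would give $z\ge z_-$, $a_i\le h_2(z)$ and $Q<\Qh(\pi_i)$, which is false. So $a_i\ge h_3(z_0')$ for all $i\neq j$, and \eqref{e:grad} contradicts \eqref{e:hi}.

Thus $\mathbf a$ is an unconstrained local maximum, and it is a stable steady state by Proposition~\ref{p:stable}. If its coordinates were all equal, they would lie in $[s,s']\subset(a_-,a_+)$, which (S) forbids. It is therefore discriminatory.
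\end{proof}

The smallest group sets both bounds. When buyers are scarce, the discriminatory outcome that needs the fewest of them favors that group alone. When buyers are plentiful, the outcome that absorbs the most of them leaves that group alone behind.

\subsection{Discrimination in the long run}

We now start the market from an arbitrary state. We use the following standard notion for a flow. A nonempty compact invariant set $L$ is \emph{internally chain transitive} (ICT) if, for all $\epsilon,t_0>0$, any point of $L$ can be joined to any other by finitely many orbit segments in $L$, each of duration at least $t_0$, with jumps smaller than $\epsilon$. We need four facts.
\begin{itemize}
\item[(C1)] The limit set of a forward orbit with compact closure is ICT.
\item[(C2)] An ICT set $L$ has no proper attractor. In particular, if $L$ contains a stable rest point, it equals that point. If $L$ meets a closed set that the flow maps into its own interior at all positive times, then $L$ lies in that interior.
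\item[(C3)] Suppose an ICT set has finitely many rest points and carries a continuous function that strictly increases along its nonconstant orbits. Then it is a single rest point.
\item[(C4)] Suppose $C^1$ vector fields converge locally uniformly to a $C^1$ field and have ICT sets in a common compact set. Then a subsequence of these sets converges, in the Hausdorff metric, to an ICT set of the limit field.
\end{itemize}
For (C1)--(C3), see \citet[Sections 5 and 6]{Benaim}. For (C4), invariance passes to a Hausdorff limit. Cut the segments of a chain into durations in $[t_0,2t_0]$, replace each starting point by a nearby point of the limit set, and use continuous dependence.

\begin{lem}\label{l:one}
Let $n=1$ and $k>\kl$. Every ICT set is a single steady state.
\end{lem}
\begin{proof}
Let $g_1=(\ln a)'$ and $g_2=(\ln b)'$, viewed as functions of $(a,b)$ with $z=\zeta(W(a,b))$. Let
\[
R=g_1-g_2=\tfrac12\big[(1+b/a)\,aA(a)-(1+a/b)\,bB(b)\big].
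\]
The function $bB(b)$ is nonincreasing. The function $aA(a)=(1-a)F(a)$ is log-concave with a positive derivative at $a_+$, so its derivative is positive on $(0,a_+]$. Together with $W_a,W_b>0$, this gives
\begin{equation}\label{e:signs}
\partial_bg_1<0,\qquad R_b>0,\qquad \partial_ag_2<0\ \text{ if }a\ge a_+,\qquad aR_a+bR_b>0\ \text{ if }a\le a_+ .
\end{equation}
By the first inequality, each $a$ admits at most one $b$ with $g_1=0$. So if $a$ converges along a complete orbit, in either direction of time, the orbit converges to a steady state.

Let $L$ be ICT. Since $\Pi'$ has the sign of $Q-\Theta$, and $\Theta'>0$ on $[a_+,1)$, a steady state with $a\ge a_+$ is stable. By (C2), we may assume that $L$ contains none.

\emph{Step 1: no point of $L$ has $a\le a_+$, $g_1<0$ and $R<0$.} Suppose $(a_0,b_0)$ is such a point, and consider the set $\{a\le a_0,\ a/b\le a_0/b_0\}$. By \eqref{e:signs}, $g_1<0$ on its side $a=a_0$, and $R<0$ on its side $a/b=a_0/b_0$. The flow thus maps it into its interior. But $(a_0,b_0)\in L$ is on its boundary, contradicting (C2).

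\emph{Step 2: $g_1\ge0$ on $L$.} Suppose $g_1<0$ at time $0$ on an orbit in $L$. Let $(\tau_0,0]$ be the maximal interval ending at $0$ on which this holds.

If $\tau_0=-\infty$, the orbit emanates from a steady state in $L$, so $a<a_+$ on this interval. By Step 1, $R\ge0$ there, and then $R'=(aR_a+bR_b)g_1-bR_bR<0$. This is impossible, since $R\to0$ as $\tau\to-\infty$.

If $\tau_0$ is finite, then $g_1=0$ and $g_1'=b\,(\partial_bg_1)\,g_2\le0$ at $\tau_0$. As the orbit is not constant, $g_2>0$ there. So $g_1<0<g_2$ just after $\tau_0$. While this pattern lasts, $R<0$, and Step 1 gives $a>a_+$. The pattern cannot end. By \eqref{e:signs}, $g_1=0<g_2$ would imply $g_1'<0$, and $g_1<0=g_2$ would imply $g_2'>0$, while $g_1=g_2=0$ is a steady state. So $a$ decreases forever, and the orbit converges to a steady state with $a\ge a_+$, which we have excluded.

By Step 2 and $\partial_bg_1<0$, the coordinate $a$ strictly increases along nonconstant orbits in $L$. Now apply (C3).
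\end{proof}

Measure discrimination at a state by $\mathrm{gap}=\max_{i,j}|a_i-a_j|$, which is twice the largest difference in beliefs about well-rated sellers.

\begin{thm}\label{t:unavoid}
Let $k>\kl$ and $n\ge2$.
\begin{enumerate}
\item[(i)] If $\Theta(a_-)<Q<\Theta(a_+)$, there is $\eta>0$ such that $\limsup_{\tau\to\infty}\mathrm{gap}\ge\eta$ from Lebesgue-almost every initial state.
\item[(ii)] If $Q<\Theta(a_-)$ or $Q>\Theta(a_+)$, there is a stable non-discriminatory steady state. So $\mathrm{gap}\to0$ from a nonempty open set of initial states.
\end{enumerate}
\end{thm}
\begin{proof}
Recall that $\Theta$ increases on $(0,a_-]$ and on $[a_+,1)$. In case (ii), $\Theta(a)=Q$ has a root outside $[a_-,a_+]$, and this steady state is stable.

In case (i), all the finitely many roots lie in $(a_-,a_+)$. Linearize \eqref{e:ab} at one of these steady states, in logarithmic coordinates. Perturbations $(v_\ell)$ with $\sum_\ell\pi_\ell v_\ell=0$ leave $z$ unchanged to first order. They form an invariant subspace, on which
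\[
v_\ell'=-\frac z2\begin{pmatrix}(1+a)d_A&(1-a)d_B\\(1-b)d_A&(1+b)d_B\end{pmatrix}v_\ell .
\]
The determinant is $z^2(a+b)d_Ad_B/2<0$, so there is a positive eigenvalue.

Apply the center-stable manifold theorem \citep[Theorem III.7]{Shub} to the time-one map. It gives an open neighborhood of the steady state such that the points whose forward orbits stay in it lie on a $C^1$ submanifold of positive codimension. The flow maps at integer times are local diffeomorphisms. So the initial states whose paths eventually stay in one of these finitely many neighborhoods form a null set.

It remains to find $\eta$ such that every path with $\limsup\mathrm{gap}<\eta$ eventually stays in one of them. Suppose there is none. Then there are limit sets $L_j$, with $\mathrm{gap}\le1/j$ on $L_j$, none contained in any one of the neighborhoods. By Lemma~\ref{l:bound}, (C1) and (C4), a subsequence converges to an ICT set $L$ on which all $a_\ell$ agree. By Lemma~\ref{l:compare}, all $b_\ell$ agree on $L$ too. By Lemma~\ref{l:one}, $L$ is a single non-discriminatory steady state. So $L_j$ lies in its neighborhood for some $j$, a contradiction.
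\end{proof}

The range in (i) is nonempty for $k$ slightly above $\kl$. At $k=\kl$ the points $a_\pm$ merge at a zero of $A'$, where $\Theta'>0$, so $\Theta(a_-)<\Theta(a_+)$ for nearby $k>\kl$.

Theorem~\ref{t:unavoid} does not say that the market settles down. The next result does.

\begin{thm}\label{t:conv}
Fix $n\ge2$, $r$ and $\beta$.
\begin{enumerate}
\item[(i)] There is $\hat k>\kl$ such that, for $k<\hat k$, every path converges to a steady state, for all $Q$ and all masses.
\item[(ii)] For each $k$ there is $\epsilon>0$ such that, if some group has mass above $1-\epsilon$, every path converges to a steady state, for all $Q$.
\end{enumerate}
In either case, if $k>\kl$ and $\Theta(a_-)<Q<\Theta(a_+)$, the path from almost every initial state converges to a discriminatory steady state.
\end{thm}
\begin{proof}
Proposition~\ref{p:fair} covers $k\le\kl$. If (i) or (ii) fails, there is a sequence of markets, each with a nonconvergent path. In case (i), their elasticities decrease to $\kl$. In case (ii), $k>\kl$ is fixed and, after relabeling, the masses tend to $(1,0,\dots,0)$.

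By Proposition~\ref{p:fair}, the values of $Q$ stay in a compact subset of $(0,\infty)$. Pass to a subsequence along which $Q$ and the masses converge. By Lemma~\ref{l:bound}, (C1) and (C4), we may also assume that the limit sets of the nonconvergent paths converge to an ICT set $L$ of the limit system.

It suffices to show that $L$ is a single point of $\Gamma^n$. For then, far enough along the sequence, the paths eventually stay in the neighborhood $N$ of Lemma~\ref{l:lyap}, and so they converge.

In case (i), this follows from Proposition~\ref{p:fair} at $k=\kl$.

In case (ii), the first group of the limit system follows the one-group equation. The projection of $L$ on this group is ICT, so it is a steady state by Lemma~\ref{l:one}. Hence $z$ is constant on $L$. The projection on any other group is then ICT for \eqref{e:ab} with this constant $z$, a system with at most three rest points. Along its orbits, the function
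\[
\int_{1/2}^a\frac{A(s)-z}{s(1-s)}\,ds+\int_{1/2}^b\frac{B(s)-z}{s(1-s)}\,ds
\]
has derivative
\[
\frac12(A+B-2z)^2+\frac a{1-a}(A-z)^2+\frac b{1-b}(B-z)^2,
\]
which is positive except at rest points. By (C3), each projection is a point of $\Gamma$.

The last assertion now follows from Theorem~\ref{t:unavoid}(i).
\end{proof}

\section{Discussions}

\subsection{Two Groups of Equal Size}

Theorem~\ref{t:main} shows that discriminatory steady states exist on a closed interval of $Q$, except possibly in the baseline case of CKZ. In that case the answer depends on $k$.

\begin{prop}\label{p:two}
Let $n=2$ and $\pi_1=\pi_2$.
\begin{enumerate}
\item[(i)] For $k$ slightly above $\kl$, we have $\Ql=\Theta(a_-)$ and $\Qh=\Theta(a_+)$. If $Q\in(\Ql,\Qh)$, almost every path converges to a discriminatory steady state. For all other $Q$, including the endpoints, every path converges to a non-discriminatory steady state.
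\item[(ii)] For $k$ close to one, $\Theta(a_+)<\Theta(a_-)$. Discriminatory steady states then exist exactly for $Q\in[\Ql,\Qh]$. A stable non-discriminatory steady state exists for every $Q$, and there are at least three non-discriminatory steady states when $\Theta(a_+)<Q<\Theta(a_-)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) At $k=\kl$, let $a_c$ be the double root of $d_A$. There $A'=A''=0>A'''$ and $\Theta'>0$. So for $k$ near $\kl$, the function $Z=A\circ\Theta^{-1}$, defined with the local inverse, has $Z'''<0$ on a fixed interval around $\Theta(a_c)$. As $k\downarrow\kl$, the roots $h_i(z)$ tend to $a_c$ uniformly in $z\in[z_-,z_+]$, so all points below lie in that interval.

Put $y_\pm=\Theta(a_\pm)$. Since $Z'$ is strictly concave and vanishes at $y_\pm$, for $t>0$ we have
\[
Z(y_\pm+t)-Z(y_\pm-t)=\int_0^t\big[Z'(y_\pm+s)+Z'(y_\pm-s)\big]ds<0 .
\]
For $z>z_-$, take $t=\Theta_2(z)-y_-$. Then $Z(y_--t)>z=Z(\Theta_1(z))$. As $Z$ decreases to the left of $y_-$, this gives $\Theta_1(z)+\Theta_2(z)>2y_-$. For $z<z_+$, taking $t=y_+-\Theta_2(z)$ gives $\Theta_2(z)+\Theta_3(z)<2y_+$ in the same way. So $\Ql=y_-$ is attained only at $z_-$, and $\Qh=y_+$ only at $z_+$. Theorems~\ref{t:main} and~\ref{t:conv} give the rest.

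(ii) On $\Gamma$ we have $bA(a)=bB(b)\le1$, so $\Wh(a)\le1+bf(a)/a\le1+\frac{1+ra}{1-a}$. At $a_+$, this bound equals $1+mra_+$. For $m\ge3$ we have $1/m\le a_+$, so $z_-\le A(1/m)\le me^r$. Also $z_+\ge A(1/2)=(1+r/2)^m$. Hence
\[
\frac{\Theta(a_+)}{\Theta(a_-)}\le\Wh(a_+)\frac{z_-}{z_+}\le\frac{(1+mr)\,me^r}{(1+r/2)^m}\longrightarrow0\quad\text{as }k\to1 .
\]
Once $\Theta(a_+)<\Theta(a_-)$, both $\Theta_1+\Theta_2$ and $\Theta_2+\Theta_3$ are smaller at $z_+$ than at $z_-$. So both conditions of Theorem~\ref{t:main}(iii) hold. The other claims follow from Theorem~\ref{t:unavoid}(ii) and the intermediate value theorem.
\end{proof}

Thus it is moderate feedback that makes discrimination unavoidable. With very strong feedback and $Q\in(\Ql,\Qh)$, stable equal and unequal outcomes coexist, and history selects between them.

Our notion of stability implies that of CKZ where theirs is defined. They assume that $\Theta$ is one-to-one and require $U'(\Theta(a_1))+U'(\Theta(a_2))\le0$, where $U$ is the buyers' payoff in a one-group market as a function of $Q$. Put $s_\ell=A'(a_\ell)/\Wh'(a_\ell)$. By \eqref{e:clear}, $U'(\Theta(a_\ell))$ is a common positive multiple of $s_\ell/e_\ell$, where $e_\ell=1-s_\ell\Wh(a_\ell)/(kz)$ is positive when this derivative is finite. Since $\zeta'(\Wb)=kz/\Wb$, their condition reads
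\[
s_1s_2-\tfrac12\zeta'(\Wb)(s_1+s_2)\ge0 .
\]
This says that the Hessian of $\Pi$ has a nonnegative determinant, which is true at every local maximum.

\subsection{Rating Quality}

As CKZ observe for steady states, rating quality $\beta$ and the mass of buyers matter only through $\beta Q^k$. The same is true of \eqref{e:ab}. Every condition on $Q$ above is therefore also a condition on $\beta$. In the setting of Proposition~\ref{p:two}(i), improving a poor rating system first takes the market from equal treatment in the long run, whatever the history, to discrimination from almost every history. Only a further improvement restores equal treatment.

\subsection{Convergence for All Parameters}\label{s:open}

Theorems~\ref{t:main} and~\ref{t:unavoid} hold for every $k>\kl$ and all group sizes. Convergence of every path is proved only when $k<\hat k$, when one group is large, or when $Q$ is extreme. We conjecture that it always holds. Lemma~\ref{l:lyap} rules out small oscillations around any steady state, but we have not excluded large ones when the feedback is strong, $Q$ is intermediate, and no group dominates. Excluding them would strengthen Theorem~\ref{t:unavoid}(i) to convergence to a discriminatory steady state from almost every initial state.

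\end{document}
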